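\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\rd}{\mathrm d}
\numberwithin{equation}{section}

\title{A multichannel event generator with bounded total overweight
and no thermalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a new method for generating unweighted events from $N$ phase-space
channels, for any number of partonic processes in a single run. Channel weights
and maximum weight are merged into one vector, which is moved to the centroid of
a polytope whenever an overweight event occurs. Let $\epsilon^*$ be the highest
efficiency at which the channels can unweight the cross section exactly. If the
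number of trials corresponds to an efficiency $(1-\eta)\epsilon^*$, the sample is
unbiased from the first event, and its excess weights add up to at most
$(N-1)\ln(1/\eta)$, with probability one and however long the run. At large $N$
this bound is optimal, coefficient included, among rules which adjust the
envelope as they go. For an arbitrary integrand and an arbitrary number of trials
per event, the expected overweight fraction tends to the smallest value that any
generator with the same channels can reach. Channel weights optimized for
variance can miss the best efficiency by an unbounded factor. All results are
analytic.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Studies of vector boson scattering, Higgs production and top physics at the LHC
need large samples of unweighted events with many particles in the final state.
The matrix elements are expensive, and they have more peaks than one phase-space
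mapping can follow. Trial points are therefore drawn from several mappings, or
channels, and selected by hit-or-miss. This requires a choice of how often to use
each channel, and a value for the maximum weight. If the maximum is too high,
computing time is lost. If it is too low, overweight events appear. These either
bias the sample or must be kept with weights larger than one.

The generator {\tt PHASE} of Accomando, Ballestrero and Maina \cite{phase},
later extended to {\tt PHANTOM} \cite{phantom}, handles about a thousand
six-fermion processes in this way. Its iterative-adaptive multichannel finds the
channel weights in a thermalization stage, refines a {\tt VEGAS} grid
\cite{vegas} for each channel, and records the largest weights it meets. These
quantities are then frozen and used in a {\it one-shot} run over all processes.
Other programs use constant weights of minimal variance \cite{kp,vamp}, or local
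weights which depend on the phase-space point \cite{madevent}. In the most recent
ones the channel densities are normalizing flows \cite{madnis,pepper}, and
{\tt MadNIS} also trains the local weights, with a variance loss \cite{madnis}.

The maximum is still estimated separately. A small fraction of overweight is
usually tolerated \cite{pepper}, and {\tt MadSpace} raises the maximum of each
channel during the run \cite{madspace}. The authors of {\tt MadGraph7} report
that a nominal weight fixed in advance can miss the intended overweight limit by
a significant amount for complicated processes \cite{mg7}. We know of no method,
in or outside particle physics, which is proved to approach the best efficiency
of a given set of overlapping channels while bounding the total overweight.

This paper gives such a method, which we call {\it centroid multichannel}. It
replaces the thermalization of the weights, the search for maxima and the
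one-shot run by a single procedure, and has three main features. The first is
that its total overweight is bounded independently of the size of the sample
(Corollaries~\ref{cor:fixed} and \ref{cor:free}). With frozen weights and a
fixed tolerance, the overweight grows in proportion to the sample. The second is
that it competes with every generator based on the same channel densities,
including those with local weights and those which know the integrand beforehand
(Proposition~\ref{prop:bench} and Corollary~\ref{cor:any}). No smoothness is
assumed, so that cuts are allowed. The third is that the bounds are essentially
sharp (Theorem~\ref{thm:lower}).

We take the channel densities as given. They may be analytic mappings, adapted
grids or trained flows, and improving them is a separate task. The method has not
been implemented, and we make no claim about running times.

Section~\ref{sec:general} describes the method and proves the basic bound.
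Section~\ref{sec:modes} specializes it to two running modes.
Section~\ref{sec:sample} contains examples, a comparison with existing criteria,
and lower limits. Conclusions follow in Sect.~\ref{sec:concl}. Three appendices
contain the technical proofs.

\section{General features of the method}
\label{sec:general}

\subsection{Channels and envelopes}
\label{sec:channels}

Let $\Phi$ be the disjoint union of the phase spaces of all selected processes.
Let $f\ge0$ be the differential cross section, cuts included, and suppose that
$\sigma=\int f\,\rd x$ is finite. The channels are probability densities
$g_1,\dots,g_N$ on $\Phi$, with $N\ge2$. We assume that they can be sampled and
evaluated, and that $f$ vanishes wherever all of them do.

To a vector $c\in[0,\infty)^N$ we associate an {\it envelope}, a {\it budget} and
an {\it uncovered cross section}:
\begin{equation}
h_c=\sum_i c_ig_i,\qquad |c|=\sum_ic_i,\qquad
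U(c)=\int(f-h_c)_+\,\rd x ,
\end{equation}
where $t_+=\max(t,0)$. In the usual language, $c_i/|c|$ are the channel weights
and $|c|$ is the maximum weight. A sample of luminosity $L$ has $M=L\sigma$
events on average, and takes $L|c|$ trials. The function $U$ is convex and
continuous. We define
\begin{equation}
U^*(C)=\min_{|c|\le C}U(c),\qquad
C^*=\min\{|c|:U(c)=0\},\qquad \epsilon^*=\sigma/C^* ,
\end{equation}
with $C^*=\infty$ if no envelope covers $f$. These quantities limit all
multichannel generators, and not only those with constant weights.

\begin{proposition}
\label{prop:bench}
Suppose that a generator draws each trial from one of the $g_i$, and makes at
most $LC$ trials on average. The choice of channel and the decision to stop may
depend on earlier trials and on full knowledge of $f$. The final sample is any
subset of the trials.
\begin{itemize}
\item[(i)] There is a region in which the expected number of events is short of
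the correct one by at least $LU^*(C)$.
\item[(ii)] If the events carry weights $W$ which make the sample unbiased for
luminosity $L$, then $\E\sum(W-1)_+\ge LU^*(C)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Lc_i$ be the expected number of trials from channel $i$, so that $|c|\le C$.
Each channel is chosen before its point is drawn. The expected number of trials
in $A=\{f>h_c\}$ is therefore $L\int_Ah_c=L\int_Af-LU(c)$. This proves (i).
For (ii), sum the inequality $W\le1+(W-1)_+$ over the events in $A$ and take the
expectation.
\end{proof}

\subsection{Unweighted event generation}
\label{sec:generation}

We let the accumulated luminosity $\ell$ play the role of time. A {\it rule}
specifies a vector $c(\ell)$, which depends only on the trials before $\ell$ and
possibly on independent random numbers. Given the current $c$, a trial consists
of three steps.
\begin{enumerate}
\item Advance $\ell$ by an exponential random amount of mean $1/|c|$.
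\item Choose channel $i$ with probability $c_i/|c|$, and draw $x$ from $g_i$.
\item Compute $w=f(x)/h_c(x)$. Accept $x$ with probability $\min(1,w)$, and give
it the weight $\max(1,w)$.
\end{enumerate}
An event with $w>1$ is {\it overweight}. The {\it total overweight} is
\begin{equation}
\Omega_L=\sum_{\text{trials with }\ell\le L}(w-1)_+ .
\end{equation}

An equivalent description starts from a Poisson process of unit intensity in
$(\ell,x,v)\in[0,\infty)\times\Phi\times[0,\infty)$. The trials are its points
with $v\le h_{c(\ell)}(x)$, and they are accepted if also $v\le f(x)$. We only
consider rules which make finitely many trials in a finite luminosity. For any
$\varphi\ge0$ which depends on the point and on the past, the compensation
formula for Poisson processes gives
\begin{equation}
\E\sum_{\text{trials with }\ell\le L}\varphi
=\E\int_0^L\rd\ell\int\rd x\,h_{c(\ell)}(x)\,\varphi .
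\label{eq:comp}
\end{equation}

Suppose that all $c_i(\ell)$ are positive. Since $\min(1,w)\max(1,w)=w$,
eq.~\eqref{eq:comp} shows that the expected sum of weights in any region $A$ is
$L\int_Af$. {\it The weighted sample is thus unbiased for every rule and every
$L$.} In the same way,
\begin{equation}
\E\,\Omega_L=\E\int_0^LU(c(\ell))\,\rd\ell .
\label{eq:omega}
\end{equation}

The right-hand side has a second meaning. The points with $v\le f(x)$ form an
exact sample of independent unit-weight events. The accepted events are a subset
of it, and the expected number left out is the right-hand side of
eq.~\eqref{eq:omega}. If the weights are simply dropped, $\E\,\Omega_L$ therefore
bounds the bias of any histogram, summed over all its bins.

\subsection{Centroid multichannel}
\label{sec:centroid}

Existing work treats two halves of our problem. For a single proposal density,
the maximum can be replaced by the running maximum of the weights \cite{esup}, or
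avoided through a race among the candidates \cite{race}. For several densities,
the mixture can be optimized with proven guarantees when the aim is a small
variance \cite{heowen,borsos}. There are also adaptive envelopes whose guarantees
rest on the smoothness of $f$ \cite{achdou}, and numerical schemes which adapt
cells or mixtures to the largest weights \cite{foam,raff}.

We borrow instead from convex optimization and online learning. Cutting a convex
set near its centroid is the method of Levin and Newman \cite{levin}, which Maass
and Tur\'an used to bound the number of mistakes in learning a halfspace
\cite{maass}. Averaging over the simplex of weights is Cover's universal
portfolio \cite{cover}, and comparing with a shrunken simplex follows Blum and
Kalai \cite{blum}. A bound on the number of mistakes is not enough here, because
one overweight event can stand for many missing ones. We show that each cut
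lowers the logarithm of the volume by at least the excess weight of the event.

The rule depends on a parameter $\lambda\in(0,\infty]$ and on an initial
distribution $\pi_0$ of vectors $c$. We take $\pi_0$ log-concave, with all
components positive almost surely. Two choices are given in
Sect.~\ref{sec:modes}. After $n$ overweight events the generator uses the mean
$c^{(n)}$ of a distribution $\pi_n$.

Let $x_n$ be the $n$-th overweight event, $h_n=h_{c^{(n-1)}}(x_n)$ the value of
the envelope there, and $w_n=f(x_n)/h_n>1$ its weight. We set
\begin{equation}
\pi_n(\rd c)=\frac{1}{Z_n}
\exp\Big[-\lambda\sum_{k=1}^n\frac{(f(x_k)-h_c(x_k))_+}{h_k}\Big]\pi_0(\rd c),
\label{eq:post}
\end{equation}
where $Z_n$ is the normalization and $Z_0=1$. The exponent is concave in $c$, so
that $\pi_n$ is log-concave. For $\lambda=\infty$, eq.~\eqref{eq:post} means that
$\pi_0$ is restricted to the polyhedron
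\begin{equation}
K_n=\{c\ge0:\ h_c(x_k)\ge f(x_k),\ k=1,\dots,n\}.
\end{equation}
Trials with $w\le1$ change nothing. The analysis rests on the following
inequality, which is proved in Appendix~\ref{app:lemma}.

\begin{lemma}
\label{lem:key}
Let $X\ge0$ have a log-concave distribution with $\E X\le1$, and let $r>1$. Then
\begin{equation}
\E\,e^{-\lambda(r-X)_+}\le\exp\Big(-\frac{r-1}{1+1/\lambda}\Big).
\end{equation}
For $\lambda=\infty$ this reads $\Prob(X\ge r)\le e^{-(r-1)}$.
\end{lemma}

\begin{theorem}
\label{thm:main}
Let $u\in[0,\infty)^N$, and suppose that
$P(u)=\pi_0(c_i\ge u_i\text{ for all }i)$ is positive.
\begin{itemize}
\item[(i)] For finite $\lambda$ and every $L$,
\begin{equation}
\E\,\Omega_L\le(1+\lambda)\,L\,U(u)+\Big(1+\frac1\lambda\Big)\ln\frac1{P(u)} .
\end{equation}
\item[(ii)] Let $\lambda=\infty$ and $U(u)=0$. With probability one, a run of
infinite length has $\Omega_\infty\le\ln(1/P(u))$ and contains at most
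$2.19\ln(1/P(u))$ overweight events. The envelope used after the last of them
covers $f$ almost everywhere.
\end{itemize}
\end{theorem}

\begin{proof}
Let $c$ be distributed according to $\pi_{n-1}$, and put $X=h_c(x_n)/h_n$. This
is a non-negative linear function of $c$, so its distribution is log-concave. Its
mean is one, because the envelope in use is the mean envelope. By
eq.~\eqref{eq:post} and Lemma~\ref{lem:key},
\begin{equation}
\frac{Z_n}{Z_{n-1}}=\E\,e^{-\lambda(w_n-X)_+}
\le\exp\Big(-\frac{w_n-1}{1+1/\lambda}\Big).
\label{eq:step}
\end{equation}
On the other hand, $h_c\ge h_u$ whenever $c_i\ge u_i$ for all $i$. Restricting
the integral which defines $Z_n$ to these $c$, we find
\begin{equation}
Z_n\ge P(u)\exp\Big[-\lambda\sum_{k=1}^n\frac{(f(x_k)-h_u(x_k))_+}{h_k}\Big].
\label{eq:low}
\end{equation}
Multiplying the inequalities \eqref{eq:step} and comparing with \eqref{eq:low}
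gives
\begin{equation}
\sum_{k=1}^n(w_k-1)\le\Big(1+\frac1\lambda\Big)\ln\frac1{P(u)}
+(1+\lambda)\sum_{k=1}^n\frac{(f(x_k)-h_u(x_k))_+}{h_k}.
\end{equation}
Extend the last sum to all trials with $\ell\le L$. By eq.~\eqref{eq:comp} its
expectation is then $LU(u)$. This proves (i).

In case (ii), almost surely no trial falls in the null set $\{f>h_u\}$. Hence
$Z_n\ge P(u)$ for all $n$, and eq.~\eqref{eq:step} gives the bound on
$\Omega_\infty$. By Gr\"unbaum's inequality (F2 in Appendix~\ref{app:lemma}),
$Z_n/Z_{n-1}=\Prob(X\ge w_n)\le1-1/e$. Since $-1/\ln(1-1/e)<2.19$, the bound on
the number of events follows. Finally, an envelope with $U>0$ produces overweight
events at a positive rate, and so cannot be the last one.
\end{proof}

\section{Running modes}
\label{sec:modes}

The choice of $\pi_0$ determines whether the cost of the run is set by the user
or by the generator.

\subsection{Fixed budget}

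The user chooses $C$, and $\pi_0$ is the uniform distribution on the simplex
$|c|=C$. The run starts from equal weights, and makes $LC$ trials on average. For
$\lambda=\infty$, the vector $c^{(n)}$ is the centroid of the part of the simplex
which lies in $K_n$. For $|u|<C$, the points of the simplex with all $c_i\ge u_i$
form a translate of the simplex of size $C-|u|$. Therefore
\begin{equation}
P(u)=(1-|u|/C)^{N-1}.
\label{eq:vol}
\end{equation}
Taking for $u$ the cheapest envelope which covers $f$, we obtain our main result.

\begin{corollary}
\label{cor:fixed}
Let $\lambda=\infty$ and $C^*\le(1-\eta)C$, with $0<\eta<1$. With probability one,
\begin{equation}
\Omega_\infty\le(N-1)\ln(1/\eta),
\label{eq:main}
\end{equation}
and all but at most $2.19\,(N-1)\ln(1/\eta)$ events of the whole run have weight
exactly one.
\end{corollary}

The generator needs neither $u$ nor $\eta$. For $C=C^*/(1-\eta)$ it makes
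$M/[(1-\eta)\epsilon^*]$ trials on average, and there is no pre-run to add to this
number. Appendix~\ref{app:compute} shows that approximate centroids suffice. The
total work spent on them is polynomial in $N$ and independent of $L$.

In practice $C^*$ may be very large or infinite, and one prefers to accept some
overweight. A finite $\lambda$ covers this case, with no condition on $f$ or $C$.

\begin{corollary}
\label{cor:any}
For all $C$, $L$ and finite $\lambda$,
\begin{equation}
\E\,\Omega_L\le(1+\lambda)\,L\,U^*(C)
+\Big(1+\frac1\lambda\Big)(N-1)\Big[1+\ln\Big(1+\frac{\lambda M}{N-1}\Big)\Big].
\label{eq:any}
\end{equation}
\end{corollary}

\begin{proof}
Let $c^\circ$ attain $U^*(C)$, and put $u=(1-\eta)c^\circ$. By eq.~\eqref{eq:vol},
$P(u)\ge\eta^{N-1}$. Convexity and $U(0)=\sigma$ give
$U(u)\le U^*(C)+\eta\sigma$. Apply Theorem~\ref{thm:main}(i) with
$\eta=(N-1)/(N-1+\lambda M)$. For this value
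$(1+\lambda)\eta M\le(1+1/\lambda)(N-1)$.
\end{proof}

By Proposition~\ref{prop:bench}, no unbiased generator with these channels and
this number of trials has an expected overweight below $LU^*(C)$. With
$\lambda=(LC)^{-1/2}$, eq.~\eqref{eq:any} thus shows that
$\E\,\Omega_L/M$ tends to the optimal fraction $U^*(C)/\sigma$ as $L\to\infty$.
With $\lambda=1$ and $C=C^*$, which leaves no margin at all, the expected
overweight grows at most logarithmically with $M$.

\subsection{Free budget}

Suppose now that $C^*$ is finite but unknown. The user chooses a small cross
section $s$. Under $\pi_0$ the $c_i$ are independent and exponentially distributed
with mean $s$, and we set $\lambda=\infty$.

\begin{corollary}
\label{cor:free}
With probability one, $|c(\ell)|\le C^*+Ns$ for all $\ell$, and
$\Omega_\infty\le C^*/s$. The run has at most $2.19\,C^*/s$ overweight events.
\end{corollary}

\begin{proof}
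Take $u$ with $U(u)=0$ and $|u|=C^*$. Then $P(u)=e^{-C^*/s}$, and
Theorem~\ref{thm:main}(ii) gives the last two statements.

The first is a known property of exponential densities on convex sets \cite{kv},
which we derive for completeness. Since $K_n$ is convex and contains $u$, it
contains $u+t(K_n-u)$ for $0<t\le1$. The integral of $e^{-|c|/s}$ over this subset
is
\[
t^N\int_{K_n}\exp\Big[-\frac{C^*+t(|c|-C^*)}{s}\Big]\rd c .
\]
It is largest at $t=1$, so its logarithmic derivative there is non-negative. This
derivative equals $N-(|c^{(n)}|-C^*)/s$.
\end{proof}

For example, $s=\eta\sigma/N$ requires only an estimate of the total cross
section. The cost is then at most $1+\eta$ times the optimal one, and
$\Omega_\infty\le N/(\eta\epsilon^*)$.

\section{Sample results}
\label{sec:sample}

\subsection{Six-fermion production}

In ref.~\cite{phase} the reactions $pp\to4q+l\nu$ are reduced to 161 processes,
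each with at most seven channels. Summing in $f$ the reactions related by charge
conjugation and family exchange, we have $N\le1127$. Suppose that $C^*$ is finite
for the chosen cuts, and take $\eta=0.1$. Equation~\eqref{eq:main} gives
$\Omega_\infty<2600$, at a cost corresponding to $90\%$ of the best possible
efficiency. This is $0.26\%$ of a sample of $10^6$ events, and $0.0026\%$ of a
sample of $10^8$. These numbers are evaluations of the bound, and not the outcome
of a simulation.

\subsection{A rare resonance}

The usual criteria for the channel weights can be far from optimal for
unweighting, even when the maxima are adjusted afterwards. Divide $\Phi$ into a
bulk, a resonance, and a region removed by the cuts. Let $f$, $g_1$ and $g_2$ be
constant on each of them, with the integrals given in Table~\ref{tab:ex}. The
vector $c=(2,1)$ covers $f$, so that $C^*\le3$. With budget $C=4$,
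Corollary~\ref{cor:fixed} gives $\Omega_\infty\le\ln4$ for every $q$.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
 & bulk & resonance & removed by cuts\\
\hline
$f$   & $1$   & $q$   & $0$\\
$g_1$ & $1/2$ & $\nu$ & $1/2-\nu$\\
$g_2$ & $0$   & $q$   & $1-q$\\
\hline
\end{tabular}
\caption{Integrals over the three regions, with $0<q\le1/25$ and $\nu=2q^{3/2}$.}
\label{tab:ex}
\end{table}

A standard generator splits $f=f_1+f_2$, and unweights $f_i$ against $c_ig_i$. For
constant weights $\alpha_i$ the splitting is $f_i=f\alpha_ig_i/g_\alpha$, where
$g_\alpha=\sum_i\alpha_ig_i$. A common maximum is the special case
$c_i\propto\alpha_i$.

\begin{proposition}
\label{prop:example}
Keep the densities of Table~\ref{tab:ex} fixed. Let the splitting be given by
(a) the local weights of minimal stratified variance, which is the {\tt MadNIS}
loss \cite{madnis}, (b) the constant weights of minimal variance \cite{kp}, or
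(c) a fixed point of the {\tt PHASE} iteration \cite{phase}. Then any maxima which
keep the expected overweight below $Lq/3$ have $c_1+c_2\ge1/(6\sqrt q)$.
\end{proposition}

\begin{proof}
Let $y$ be the integral of $f_1$ over the resonance. The expected overweight is at
least $L(y-c_1\nu)$. It is therefore enough to show that $y\ge2q/3$.

(a) The bulk must go to channel 1. At fixed $y$ the variances are smallest when
the $f_i$ are constant on the resonance. The sum of the two standard deviations is
then
\[
V(y)=\sqrt{2+y^2/\nu-(1+y)^2}+(q-y)\sqrt{1/q-1},\qquad 0\le y\le q ,
\]
and the stratified variance is $V^2$. The function $V$ is convex. At $y=q$ the
first radicand is $1+\sqrt q/2-2q-q^2\ge1$. Hence
$V'(q)\le1/(2\sqrt q)-\sqrt{1/q-1}<0$, and the only minimum is at $y=q$.

(b) The variance of the mixture is at least
$\sum_i{\rm Var}_{g_i}(f_i/g_i)/\alpha_i$, which is at least $V(y)^2$ by the
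Cauchy--Schwarz inequality. For $\alpha_2=0$ it equals $V(q)^2$. The minimum thus
has $y=q$.

(c) Put $I_i=\int g_if/g_\alpha$. A fixed point has $\alpha_i\propto I_i$, or
$\alpha_i\propto\alpha_iI_i$ if the weight is counted as part of the channel
integral. We have $\alpha_1I_1\ge1$ and $\alpha_2I_2\le q$. With either
convention it follows that $\alpha_2/\alpha_1\le\sqrt q$. Then
$y=q\alpha_1\nu/(\alpha_1\nu+\alpha_2q)\ge2q/3$.
\end{proof}

As $q\to0$, all three criteria thus need an arbitrarily large multiple of our
number of trials, even when they are allowed an overweight proportional to $L$.

\subsection{Lower limits}

We finally ask whether another rule could do better in the worst case. Let the
channels be atomless and have disjoint supports. Consider any rule in the sense of
Sect.~\ref{sec:generation} which learns about $f$ only from its values at the
trial points. Let
\begin{equation}
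D(f)=\E\int_0^\infty U(c(\ell))\,\rd\ell
\end{equation}
be the expected number of events that it leaves out. By eq.~\eqref{eq:omega}, this
is $\E\,\Omega_\infty$ when all $c_i$ are positive.

\begin{theorem}
\label{thm:lower}
\begin{itemize}
\item[(i)] If the rule always has $|c(\ell)|\le C$, then for $0<\eta<1$ and every
integer $1\le m\le N$,
\[
\sup\{D(f):C^*(f)\le(1-\eta)C\}\ge m\,(1-\eta^{1/m})(N-m)-m .
\]
\item[(ii)] If the rule always has $|c(\ell)|\le C^*(f)+Ns$, then for every $H>0$,
\[
\sup\{D(f):C^*(f)\le H\}\ge H/s-1 .
\]
\item[(iii)] Suppose instead that a pre-run evaluates $f$ at $T$ points, chosen in
any adaptive way, and then freezes a vector with $|c|\le C$. Let $T$ be a multiple
of $N$. For every $H>0$ there is an $f$ with $C^*(f)\le H$ and
$\E\,U(c)\ge(NH-2C)/(4T)$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. For fixed $\eta$ and
$m=\lceil\sqrt N\rceil$, the limit in (i) is $(1-O(N^{-1/2}))N\ln(1/\eta)$. The
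coefficient in eq.~\eqref{eq:main} is therefore optimal at large $N$. Part (ii)
shows that Corollary~\ref{cor:free} is optimal to within one event. These two
statements do not cover generators which go back to refill earlier parts of the
sample.

Part (iii) applies to every scheme which trains the envelope and then freezes it,
as {\tt PHASE} does. For a pre-run of fixed length, the worst-case loss grows
linearly with $L$. If the margin $\eta$ is spent on the pre-run, so that
$T=\eta LC$ and $H=(1-\eta)C$, at least $[(1-\eta)N-2]/(4\eta)$ events are lost in
the worst case. The centroid multichannel reduces the factor $1/\eta$ to
$\ln(1/\eta)$.

\section{Conclusions}
\label{sec:concl}

We have described a multichannel generator which learns its channel weights and
its maximum from its own overweight events. It treats all processes in one run,
and its weighted sample is unbiased at every stage. With a budget that leaves a
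margin $\eta$ above the optimal one, the total overweight never exceeds
$(N-1)\ln(1/\eta)$, and the events are exactly unweighted after finitely many
updates. When some overweight is tolerated, the method approaches the best
overweight fraction available to any generator with the same densities.

Two tasks remain. One is an implementation, which must weigh the gain in trials
against the cost of the centroids and of evaluating all channel densities of a
process at each point. The other is to obtain similar guarantees while the
densities themselves are being trained.

\appendix

\section{Log-concave distributions}
\label{app:lemma}

We use three standard facts. Point masses count as log-concave.
\begin{itemize}
\item[F1.] Linear images of log-concave distributions, and sums of independent
log-concave variables, are log-concave. For such a real variable, $\Prob(X\ge t)$
is a log-concave function of $t$ \cite{prekopa}.
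\item[F2.] A real log-concave variable has $\Prob(X\le\E X)\ge1/e$
\cite{grunbaum,lv}.
\item[F3.] A non-negative log-concave variable has $\E X^2\le2(\E X)^2$
\cite{bmp}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The case $\lambda=\infty$ is a classical type of tail bound for increasing hazard
rates \cite{bm}. It follows from the case of finite $\lambda$ by taking the limit,
so let $\lambda$ be finite. Put
\[
Y=(r-X)_+,\qquad p=\E\,e^{-\lambda Y},\qquad \psi=-\ln p .
\]
Since $\E Y\ge r-1>0$, we have $0<p<1$.

Let $\xi$ be an independent exponential variable of mean one, and
$X'=X+\xi/\lambda$. By F1, $G(t)=\Prob(X'\ge t)$ is log-concave. Moreover
$G(0)=1$ and $G(r)=p$. Hence $G(t)\ge e^{-\psi t/r}$ on $[0,r]$, and
\[
\E\min(X',r)=\int_0^rG(t)\,\rd t\ge\frac{r(1-p)}{\psi}.
\]
We also have $\min(X',r)=\min(X,r)+\min(\xi/\lambda,Y)$. The first term has mean
at most one, and the second has mean $(1-p)/\lambda$. Therefore
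\begin{equation}
\frac r\psi\le\frac1{1-p}+\frac1\lambda .
\label{eq:a1}
\end{equation}
As $0\le Y\le r$, concavity gives $1-e^{-\lambda Y}\ge(1-e^{-\lambda r})Y/r$. We
take the expectation, and use $1/(1-e^{-z})\le1+1/z$, to find
\[
\frac1{1-p}\le\frac r{r-1}\Big(1+\frac1{\lambda r}\Big).
\]
Inserting this in eq.~\eqref{eq:a1} yields $r/\psi\le(1+1/\lambda)\,r/(r-1)$,
which is the claim.
\end{proof}

\section{Proof of the lower limits}
\label{app:lower}

Let $\Phi_j$ be the support of $g_j$. We hide peaks in channels where the
integrand was zero.

\begin{lemma}
\label{lem:peak}
Let $f$ vanish on $\Phi_j$ for all $j$ in a set $J$ of $N'$ channels, and let
$D(f)<\infty$. Suppose that, for some constants $S>0$ and $B\ge0$, the run on $f$
satisfies
\[
\E\int_0^\ell\sum_{j\in J}c_j\,\rd\ell'\le S\ell+B\qquad\text{for all }\ell .
\]
Then for all $H,\varepsilon>0$ there are $j\in J$ and $A\subset\Phi_j$ such that
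$f'=f+Hg_j1_A$ has
\[
D(f')\ge D(f)+N'H/S-1-\varepsilon .
\]
\end{lemma}

\begin{proof}
Cut each $\Phi_j$ into $Q$ cells of probability $1/Q$ under $g_j$. Choose $j$
uniformly in $J$, and put each of its cells in $A$ independently with probability
$\mu$. With $a=\int_Ag_j$ we have $U_{f'}(c)=U_f(c)+a(H-c_j)_+$.

Run the rule on $f$ and on $f'$ with the same random numbers. The two runs agree
up to the luminosity $\tau\le\infty$ of the first trial in $A$. Averaging also
over $j$ and $A$, we obtain
\begin{equation}
\E\,D(f')\ge\E\int_0^\tau U_f(c)\,\rd\ell+H\,\E[a\tau]
-\E\int_0^\tau a\,c_j\,\rd\ell .
\label{eq:b1}
\end{equation}
By eq.~\eqref{eq:comp}, the last expectation counts the trials in $A$ up to and
including $\tau$. It is at most one.

Let $k_j(\ell)$ be the number of trials in $\Phi_j$ up to $\ell$ in the run on
$f$. This run is independent of the choice of $j$ and $A$. Given the run and $j$,
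the visited cells all avoid $A$ with probability at least $(1-\mu)^{k_j(\ell)}$.
The first term in eq.~\eqref{eq:b1} is therefore at least
$\E\int_0^\infty U_f(c)(1-\mu)^{k_j(\ell)}\rd\ell$. This does not depend on $Q$,
and tends to $D(f)$ as $\mu\to0$ by monotone convergence.

Each unvisited cell still belongs to $A$ with probability $\mu$. Hence
\[
\E[a\tau]\ge\mu\int_0^\infty
\E\big[(1-\mu)^{k_j(\ell)}(1-k_j(\ell)/Q)_+\big]\rd\ell .
\]
Let $Q\to\infty$. The hypothesis gives $\E\,k_j(\ell)\le(S\ell+B)/N'$. By Jensen's
inequality, the limit of the right-hand side is at least
\[
\mu\int_0^\infty(1-\mu)^{(S\ell+B)/N'}\rd\ell
=\frac{N'}{S}\,\frac{\mu\,(1-\mu)^{B/N'}}{-\ln(1-\mu)} ,
\]
which tends to $N'/S$ as $\mu\to0$. Taking first $\mu$ small and then $Q$ large,
the claimed inequality holds on average. It thus holds for one of the finitely
many pairs $(j,A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
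(i) Put $\gamma=1-\eta^{1/m}$, $S_k=(1-\gamma)^kC$ and $H_k=\gamma S_k$. We may
assume $\gamma(N-m)>1$, since otherwise the limit is not positive. Fix
$0<\varepsilon<\gamma(N-m)-1$ and start from $f_0=0$.

Suppose that $f_k$, with $k<m$, consists of $k$ peaks in different channels $j_i$,
with heights $H_i$ and probabilities $a_i>0$, for $0\le i<k$. Then
$C^*(f_k)=C-S_k$. If $D(f_k)=\infty$ we are done. Otherwise let $J$ be the set of
the other $N-k$ channels. For $k\ge1$,
\[
\sum_{j\in J}c_j\le S_k+\sum_{i<k}(H_i-c_{j_i})_+
\le S_k+\frac{U_{f_k}(c)}{\min_ia_i}.
\]
Lemma~\ref{lem:peak} thus applies with $S=S_k$ and $B=D(f_k)/\min_ia_i$, or with
$B=0$ if $k=0$. For $H=H_k$ it gives an integrand $f_{k+1}$ with
\[
D(f_{k+1})\ge D(f_k)+\gamma(N-m)-1-\varepsilon .
\]
The increase is positive, so the new peak has positive probability. After $m$
steps $C^*(f_m)=(1-\eta)C$. Letting $\varepsilon\to0$ proves (i).

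(ii) Apply Lemma~\ref{lem:peak} with $f=0$, $N'=N$, $S=Ns$ and $B=0$.

(iii) Cut each $\Phi_j$ into $2T/N$ cells of probability $N/(2T)$. For each of the
$2T$ cells $A\subset\Phi_j$ consider the integrand $Hg_j1_A$. The pre-run on $f=0$
leaves at least $T$ cells unvisited. For each of them the pre-run on $Hg_j1_A$,
with the same random numbers, returns the same $c$, and
$U(c)\ge(H-c_j)N/(2T)$. The sum over these cells is at least $NH/2-C$. Take the
expectation and divide by $2T$.
\end{proof}

\section{Computing the centroid}
\label{app:compute}

The proof of Theorem~\ref{thm:main} only requires $\E X\le1$. It remains valid if
the vector in use is at least the mean of $\pi_n$ in each component. We can
therefore estimate the centroid by sampling, as in ref.~\cite{bv}, and enlarge the
estimate slightly.

\begin{proposition}
Under the assumptions of Corollary~\ref{cor:fixed}, let $0<\zeta,\beta<1$. There
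is an implementation with budget $C/(1-\zeta)$ for which the following holds with
probability at least $1-\beta$. The conclusions of the corollary are true, and all
updates together take a number of arithmetic operations polynomial in $N$,
$1/\zeta$, $\ln(1/\eta)$ and $\ln(1/\beta)$.
\end{proposition}

\begin{proof}
Put $\bar n=1+\lfloor2.19(N-1)\ln(1/\eta)\rfloor$. At each stage draw $R$
independent points from $\pi_n$, and use their average divided by $1-\zeta$.

By F1 and F3, $Y=c_i/\E c_i$ has $\E Y^2\le2$. Hence
$\E\,e^{-tY}\le1-t+t^2\le e^{-t+t^2}$ for $t\ge0$. The Chernoff bound with
$t=\zeta/2$ shows that the average of $R$ copies of $Y$ is below $1-\zeta$ with
probability at most $e^{-R\zeta^2/4}$. Choose
$R=\lceil4\zeta^{-2}\ln(2N\bar n/\beta)\rceil$. Except with probability $\beta/2$,
no component is underestimated in the first $\bar n$ stages. In that case
Theorem~\ref{thm:main}(ii) shows that there are no further stages.

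Each $\pi_n$ is uniform on a polytope with at most $N+\bar n$ facets. The polytope
lies in the initial simplex, and contains a copy of it reduced by the factor
$\eta$. An inscribed ball of comparable size can be found by the ellipsoid method.
A convex body with known inner and outer balls can be sampled, to a given total
variation distance from the uniform distribution, in time polynomial in the
dimension and in the logarithms of the ratio of the radii and of the inverse
distance \cite{lv}. A distance $\beta/(2R\bar n)$ for each point adds at most
$\beta/2$ to the probability of failure.
\end{proof}

By Sect.~\ref{sec:generation}, errors in the centroid do not affect the
unbiasedness of the weighted sample. Trials can also be evaluated in parallel
batches of size $b$, by discarding the part of a batch which follows its first
overweight event. In the setting above this adds at most $b\bar n$ evaluations to
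the whole run.

\end{document}
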